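\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\nm}[1]{\|#1\|_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Group Square-Root Lasso:\\ Subset Recovery from the Cone Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the result of Bunea, Lederer and She that the Group Square-Root Lasso predicts well, estimates well and selects the correct groups, with a tuning parameter that does not involve the noise level. The proof applies the elementary cone inequality twice. Centered at the true regression vector, it leads to the error bounds. Centered at the projection of the estimator onto the true model, it shows that no inactive group is selected. This second step needs no Karush--Kuhn--Tucker system, no dual witness and no control of the fitted residual. The argument covers the whole range of sparsity in the original statements and gives better constants.
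\end{abstract}

\begin{IEEEkeywords}
Cone inequality, Group Square-Root Lasso, irrepresentable condition, sparse regression, subset recovery
\end{IEEEkeywords}

\section{Introduction}

In high dimensional regression, predictors often enter or leave a model in groups, and the size of the noise is seldom known. Consider the linear model
\[
Y=X\beta^0+\sigma\epsilon ,
\]
with a fixed design $X\in\R^{n\times p}$, unknown $\beta^0\in\R^p$ and $\sigma\ge0$, and a standard Gaussian vector $\epsilon\in\R^n$. The coordinates are partitioned into $q$ groups of sizes $T_1,\dots,T_q$. We write $\beta^j$ and $X^j$ for the entries and the columns in group $j$, and $S:=\{j:\beta^{0j}\ne0\}$ for the active set. For $\lambda>0$, the Group Square-Root Lasso (GSRL) of Bunea, Lederer and She \cite{BLS} is any
\begin{equation}\label{gsrl}
\hb\in\argmin_{\beta\in\R^p}\Big\{\frac{\nm{Y-X\beta}}{\sqrt n}+\frac\lambda n\sum_{j=1}^q\sqrt{T_j}\nm{\beta^j}\Big\}.
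\end{equation}
It combines the penalty of Yuan and Lin \cite{YL} with the loss studied by Belloni et al.\ \cite{BCW11}; see also Sun and Zhang \cite{SZ}. The main result of \cite{BLS} comes in two parts, both valid for a $\sigma$-free choice of $\lambda$. Theorem II.1 there bounds the prediction and estimation errors, following \cite{BCW11}. Theorem II.2 builds on it and establishes that $\widehat S:=\{j:\hb^j\ne0\}$ equals $S$.

Most of the work lies in showing that $\widehat S\subseteq S$. The proof in \cite{BLS} derives the Karush--Kuhn--Tucker (KKT) system, eliminates the active block, and contradicts the positivity of a Schur complement. The effective penalty level in that system is proportional to $\nm{Y-X\hb}$, which must first be bounded from below by means of the prediction bound. The other standard route for Lasso-type methods is the primal-dual witness of Wainwright \cite{W09}. There one solves the problem restricted to $S$, constructs a dual vector, verifies its strict feasibility, and then transfers the conclusion to every solution of the full problem.

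Later studies of square-root methods address related statements. Error bounds appear in Belloni et al.\ \cite{BCW14}, Giraud \cite{Giraud}, Stucky and van de Geer \cite{SvdG} and Derumigny \cite{Der}. Massias et al.\ \cite{MBGS} have a short proof of support recovery in the multitask model, but it concerns a thresholded estimator, and it assumes mutual incoherence and an upper bound on the signal-to-noise ratio. It therefore does not yield the theorem of \cite{BLS}.

Our proof rests on one observation. The usual cone inequality places $\hb-\beta^0$ in a cone of vectors concentrated on $S$, and its proof works for any center $\beta$ supported on $S$. Choose the center so that $X\beta$ is the projection of $X\hb$ onto the span of the active columns. Then $X(\hb-\beta)$ is orthogonal to these columns, and the irrepresentable condition says that no nonzero vector in the cone has this property. Hence $\hb=\beta$. The contributions of this note are the following.\\

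\noindent (a) We prove $\widehat S\subseteq S$ by this single comparison of two values of the criterion, independently of any error bound. This is the main simplification. It also reaches a range of sparsity that is included in the statement of \cite{BLS} but not in its proof (Remark \ref{range}).\\
\noindent (b) We obtain the error bounds by adding two inner product inequalities. The known proof of this part is already short, so the saving is smaller: the squared loss is not expanded and no quadratic term has to be absorbed. The constant also improves.\\
\noindent (c) As independent complements, we give brief proofs of the tuning lemma and the convergence theorem of \cite{BLS}.\\

Several ingredients are borrowed. The cone inequality centered at $\beta^0$ is classical \cite{BRT,BCW11,BLS}, and so is the first order inequality \eqref{first} below \cite{SvdG}. The passage from $\widehat S\subseteq S$ to a sup-norm bound is as in \cite{BLS}. The closest precedent for (a) is Tropp's analysis of noiseless basis pursuit \cite{T04}, in which re-expressing a fit through the true columns lowers its $\ell_1$ norm; Lemma \ref{gir} is the group form of that fact. For the noisy Lasso, Tropp \cite{T06} also compares values of the criterion, but at the solution of the restricted problem and through its optimality conditions. We have not found the recentered cone argument in the literature.

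Section II states the statistical results and Section III the algorithmic one. The Appendix contains all proofs.

\section{Theoretical Properties of the Group Square-Root Lasso}

The subscripts $S$ and $S^c$ select the entries or columns in the active and inactive groups. We set $s^*:=\sum_{j\in S}T_j$, $\Sigma_{1,1}:=X_S'X_S/n$ and $\Sigma_{2,1}=\Sigma_{1,2}':=X_{S^c}'X_S/n$. The operator norm is $\|\cdot\|$, and a maximum over the empty set is zero. The noise enters through
\[
V:=\max_{1\le j\le q}\frac{\sqrt n\,\nm{(X'\epsilon)^j}}{\sqrt{T_j}\,\nm\epsilon}
\qquad\text{and}\qquad
\sigma_\epsilon:=\frac{\sigma\nm\epsilon}{\sqrt n}.
\]
For $\alpha\in(0,1)$, let $t:=\sqrt{4\log(1/\alpha)/n}+4\log(1/\alpha)/n$ and $\mathcal B:=\{\nm\epsilon^2\le n(1+t)\}$. On $\mathcal B$ we have $\sigma_\epsilon\le\sigma\sqrt{1+t}$. Laurent and Massart \cite[Lemma 1]{LM} proved that, for $x>0$,
\begin{equation}\label{lm}
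\PP\big(\chi^2_d\ge d+2\sqrt{dx}+2x\big)\le \exp(-x),\qquad
\PP\big(\chi^2_d\le d-2\sqrt{dx}\big)\le \exp(-x).
\end{equation}
In particular, $\PP(\mathcal B)>1-\alpha$. The conditions and events below are those of \cite{BLS}, and both theorems hold for every minimizer $\hb$.

\subsection{Estimation and Prediction}

\paragraph{Compatibility Condition (CC)} For $L>0$, define the cone
\[
\Delta_L:=\Big\{\delta\in\R^p:\ \sum_{j\in S^c}\sqrt{T_j}\nm{\delta^j}\le L\sum_{j\in S}\sqrt{T_j}\nm{\delta^j}\Big\}.
\]
Condition CC, with constants $\kappa>0$ and $\gamma>1$, requires that
\[
\sum_{j\in S}\sqrt{T_j}\nm{\delta^j}\le\frac{\sqrt{s^*}\nm{X\delta}}{\kappa\sqrt n}\qquad\text{for all }\delta\in\Delta_\gamma .
\]

Let $\overline\gamma:=(\gamma+1)/(\gamma-1)$ and $\mathcal A:=\{V\le\lambda/\overline\gamma\}$. We write the sparsity assumption $s^*<n^2\kappa^2/\lambda^2$ as
\begin{equation}\label{less}
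\rho:=\frac{\lambda\sqrt{s^*}}{n\kappa}<1,
\end{equation}
and we put $\omega:=(1-\rho^2)^{-1/2}\ge1$.

\begin{theorem}[cf.\ {\cite[Theorem II.1]{BLS}}]\label{pred}
Suppose that CC and \eqref{less} hold. On $\mathcal A$, we have $\nm{Y-X\hb}\le\omega\nm{\sigma\epsilon}$,
\[
\nm{X(\hb-\beta^0)}\le\gamma\omega\,\frac{\sigma_\epsilon\lambda\sqrt{s^*}}{\kappa\sqrt n},
\qquad\text{and}\qquad
\sum_{j=1}^q\sqrt{T_j}\nm{(\hb-\beta^0)^j}\le(\gamma+1)\gamma\omega\,\frac{\sigma_\epsilon\lambda s^*}{\kappa^2n}.
\]
\end{theorem}

\begin{remark}
The last two bounds are stated in \cite{BLS} up to constants. The proof there works on $\mathcal A\cap\mathcal B$ and gives them with $\sigma\sqrt{1+t}$ in place of $\sigma_\epsilon$ and $u:=2\gamma\omega^2$ in place of $\gamma\omega$. Theorem \ref{pred} thus contains the original result.
\end{remark}

\subsection{Correct Subset Recovery}

Let $\mathcal U$ be the set of $v\in\R^{s^*}$ such that $\nm{v^k}\le\sqrt{T_k}$ for all $k\in S$.

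\paragraph{Group Irrepresentable Condition (GIR)} This condition, with constant $\eta\in(0,1)$, requires that $\Sigma_{1,1}$ be invertible and that
\[
\nm{(\Sigma_{2,1}\Sigma_{1,1}^{-1}v)^j}<\eta\sqrt{T_j}\qquad\text{for all }v\in\mathcal U\text{ and }j\in S^c .
\]

Let $\widetilde\eta:=(1+\eta)/(1-\eta)$ and $\mathcal A_1:=\{V\le\lambda/(\overline\gamma\vee2\widetilde\eta)\}\subseteq\mathcal A$. Finally, set
\[
\xi:=\max_{v\in\mathcal U}\max_{j\in S}\frac{\|(\Sigma_{1,1}^{-1}v)^j\|_\infty}{\sqrt{T_j}},
\qquad D:=2\omega\xi\sqrt{1+t}.
\]

\begin{theorem}[cf.\ {\cite[Theorem II.2]{BLS}}]\label{sel}
Suppose that CC, GIR and \eqref{less} hold. Then (1) holds on $\mathcal A_1$, and (2) and (3) hold on $\mathcal A_1\cap\mathcal B$:

\noindent (1) \ $\hb_{S^c}=0$;

\noindent (2) \ $\|(\hb-\beta^0)^j\|_\infty\le D\sqrt{T_j}\,\sigma\lambda/n$ for $1\le j\le q$;

\noindent (3) \ $\widehat S=S$, provided that the Beta Min Condition $\|\beta^{0j}\|_\infty\ge D\sqrt{T_j}\,\sigma\lambda/n$ holds for all $j\in S$.
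\end{theorem}

Since $V$ depends only on the direction of $\epsilon$, it is independent of $\mathcal B$. Conditionally on $\mathcal A_1$, all three claims therefore hold with probability greater than $1-\alpha$.

\begin{remark}\label{range}
The proof of (1) in the arXiv version of \cite{BLS} needs $\nm{Y-X\hb}\ge\nm{\sigma\epsilon}/2$, and draws it from the estimate $\nm{Y-X\hb}\ge(1-\rho u)\nm{\sigma\epsilon}$. That step requires $\rho u\le1/2$, and hence $\rho<1/4$. Our proof uses no lower bound on the fitted residual and applies to all $\rho<1$.
\end{remark}

\begin{remark}
The constants in \cite{BLS}, including $D$, depend on $\rho$ through $u$. Ours depend on it through the smaller factor $\omega$, which cannot be removed. Indeed, take $T_j=1$, $X'X=nI$ and $X'\epsilon=0$, so that $\kappa=\xi=1$, and let the active coefficients exceed $\omega\sigma_\epsilon\lambda/n>0$. Lowering each of them by this amount gives a residual $r$ with $\nm r=\omega\nm{\sigma\epsilon}$. The entries of $X'r/\nm r$ are then $\lambda/\sqrt n$ on $S$ and $0$ on $S^c$, so the lowered vector solves \eqref{gsrl}.
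\end{remark}

\subsection{Choice of the Tuning Parameter}

Let $\zeta:=\max_j\|X^j\|^2/n$, and let $T_{\min}$ and $T_{\max}$ be the smallest and largest group sizes.

\begin{lemma}[{\cite[Lemma II.1]{BLS}}]\label{tune}
If $16\log(2q/\alpha)\le n-T_{\max}$, then $\PP(V\ge\lambda_0)\le\alpha$ for
\[
\lambda_0:=\frac{n\sqrt{2\zeta}}{\sqrt{n-T_{\max}}}\Bigg(1+\sqrt{\frac{2\log(2q/\alpha)}{T_{\min}}}\Bigg).
\]
\end{lemma}

Thus $\PP(\mathcal A\cap\mathcal B)\ge1-2\alpha$ when $\lambda\ge\overline\gamma\lambda_0$, and $\PP(\mathcal A_1\cap\mathcal B)\ge1-2\alpha$ when $\lambda\ge(\overline\gamma\vee2\widetilde\eta)\lambda_0$. Neither choice involves $\sigma$.

\section{Computational Algorithm}

This section is independent of the previous one. Given $\lambda_1,\dots,\lambda_q>0$, the S-TISP algorithm of \cite{BLS} first divides $X$ and $Y$ by a constant $K>0$. With the rescaled data, it seeks a minimizer of $F(\beta):=\nm{Y-X\beta}+\sum_j\lambda_j\nm{\beta^j}$ by iterating
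\begin{equation}\label{iter}
r_\ell:=Y-X\beta(\ell),\qquad
\beta^j(\ell+1):=\vec\Theta\big(\beta^j(\ell)+(X^j)'r_\ell\,;\ \lambda_j\nm{r_\ell}\big),\quad 1\le j\le q .
\end{equation}
Here $\vec\Theta(a;\mu):=(1-\mu/\nm a)_+\,a$, with $\vec\Theta(0;\mu):=0$, is the minimizer of $z\mapsto\frac12\nm{z-a}^2+\mu\nm z$.

\begin{theorem}[cf.\ {\cite[Theorem III.1]{BLS}}]\label{alg}
Let $K$ be at least the operator norm of the original design, and let $\beta(0)$ be arbitrary. If $\inf_\ell\nm{r_\ell}>0$, then $\beta(\ell)$ converges to a minimizer of $F$.
\end{theorem}

Boccacci et al.\ \cite{BDL} question the original proof. Using the Kurdyka--{\L}ojasiewicz inequality, they prove a more general result, which allows longer steps and gives convergence of the iterates even when the residuals tend to zero. For the statement above it is enough to combine their majorization of $F$ with the textbook Fej\'er monotonicity argument for proximal gradient methods \cite[Chapter 10]{Beck}.

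\section*{Appendix}

\subsection*{Proofs for Section II}

Put $e:=\sigma\epsilon$, $r:=Y-X\hb$ and
\[
J(w):=\frac\lambda{\sqrt n}\sum_{j=1}^q\sqrt{T_j}\nm{w^j}=J_S(w)+J_{S^c}(w),
\]
where the two terms collect the active and the inactive groups. Then $\hb$ minimizes $\nm{Y-X\beta}+J(\beta)$, and CC reads $J_S(w)\le\rho\nm{Xw}$ for $w\in\Delta_\gamma$. The Cauchy--Schwarz inequality in each group gives
\begin{equation}\label{noise}
e'Xw\le\frac V\lambda\,\nm e\,J(w)\qquad\text{for all }w\in\R^p .
\end{equation}
We also use the following fact about vectors $x,z$ and a number $\theta\in[0,1]$:
\begin{equation}\label{angle}
x'z\le\theta\nm x\nm z\quad\Longrightarrow\quad
\nm{x-z}^2\ge(1-\theta^2)\nm x^2+(\nm z-\theta\nm x)^2\ge(1-\theta^2)\nm x^2 .
\end{equation}

\begin{alemma}[Cone inequality with a free center]\label{cone}
Let $\beta_{S^c}=0$, $y:=Y-X\beta$, $\delta:=\hb-\beta$ and $L>1$. If $y'X\delta\le\frac{L-1}{L+1}\nm y\,J(\delta)$, then $\delta\in\Delta_L$.
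\end{alemma}

\begin{proof}
We have
\[
J_{S^c}(\delta)-J_S(\delta)\ \le\ J(\hb)-J(\beta)\ \le\ \nm y-\nm{y-X\delta}\ \le\ \frac{L-1}{L+1}\,J(\delta).
\]
The first step is the triangle inequality and the second is the minimality of $\hb$. The third is trivial if $y=0$, and otherwise follows from $\nm{y-X\delta}\ge y'(y-X\delta)/\nm y$. Rearranging gives $J_{S^c}(\delta)\le LJ_S(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pred}]
For $w\in\R^p$ and $0<\tau\le1$, minimality of $\hb$ and convexity of $J$ give $\nm r-\nm{r-\tau Xw}\le\tau(J(\hb+w)-J(\hb))$. Dividing by $\tau$ and letting $\tau\downarrow0$, we get
\begin{equation}\label{first}
r'Xw\le\nm r\,\big(J(\hb+w)-J(\hb)\big),
\end{equation}
which also holds trivially when $r=0$.

Let $\delta:=\hb-\beta^0$ and $h:=X\delta=e-r$. On $\mathcal A$, inequality \eqref{noise} and Lemma \ref{cone} with $\beta=\beta^0$ show that $\delta\in\Delta_\gamma$. By CC,
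\begin{equation}\label{Jb}
J(\beta^0)-J(\hb)\le J_S(\delta)\le\rho\nm h,\qquad J(\delta)\le(\gamma+1)\rho\nm h .
\end{equation}
Hence \eqref{noise} with $w=\delta$ and \eqref{first} with $w=-\delta$ yield
\[
e'h\le(\gamma-1)\rho\nm e\nm h,\qquad -r'h\le\rho\nm r\nm h .
\]
The second inequality and \eqref{angle}, with $x=r$ and $z=-h$, give $\nm r\le\omega\nm e$. The two left-hand sides add up to $\nm h^2$, so $\nm h\le\gamma\omega\rho\nm e$. This is the prediction bound, and substituting it into \eqref{Jb} gives the estimation bound.
\end{proof}

For Theorem \ref{sel}, we express GIR in terms of the cone.

\begin{alemma}\label{gir}
Under GIR, if $\delta\in\Delta_{1/\eta}$ and $X_S'X\delta=0$, then $\delta_{S^c}=0$.
\end{alemma}

\begin{proof}
The orthogonality means that $\delta_S=-\Sigma_{1,1}^{-1}\Sigma_{1,2}\delta_{S^c}$. If $\delta_{S^c}\ne0$, then GIR gives
\[
\sum_{k\in S}\sqrt{T_k}\nm{\delta^k}
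=\max_{v\in\mathcal U}\,(-v'\delta_S)
=\max_{v\in\mathcal U}\,(\Sigma_{2,1}\Sigma_{1,1}^{-1}v)'\delta_{S^c}
<\eta\sum_{j\in S^c}\sqrt{T_j}\nm{\delta^j},
\]
that is, $\delta\notin\Delta_{1/\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sel}]
On $\mathcal A_1$ we have $V/\lambda\le1/(2\widetilde\eta)\le1/2$.

(1) Choose $\beta$ with $\beta_{S^c}=0$ such that $X\beta$ is the orthogonal projection of $X\hb$ onto the column space of $X_S$. Set
\[
\delta:=\hb-\beta,\qquad w:=\beta-\beta^0,\qquad y:=Y-X\beta=e-Xw .
\]
Then $X_S'X\delta=0$ and $w_{S^c}=0$. As $w\in\Delta_\gamma$, CC gives $J(w)\le\rho\nm{Xw}\le\nm{Xw}$. So $e'Xw\le\frac12\nm e\nm{Xw}$ by \eqref{noise}, and $\nm y\ge\nm e/2$ by \eqref{angle}. Since $Xw$ is orthogonal to $X\delta$,
\[
y'X\delta=e'X\delta\le\frac{\nm e}{2\widetilde\eta}\,J(\delta)\le\frac{1-\eta}{1+\eta}\,\nm y\,J(\delta).
\]
Lemma \ref{cone} shows that $\delta\in\Delta_{1/\eta}$, and Lemma \ref{gir} then gives $\hb_{S^c}=\delta_{S^c}=0$.

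(2) Let again $h:=X(\hb-\beta^0)=e-r$. By \eqref{first} and the triangle inequality, $-r'Xw\le\nm rJ(w)$ for every $w\in\R^p$. Adding \eqref{noise} and using $\nm r\le\omega\nm e$, we get $h'Xw\le\frac32\omega\nm eJ(w)$. Letting $w$ range over the vectors supported on group $k$ shows that
\[
\nm{(X'h)^k}\le\tfrac32\,\omega\sigma_\epsilon\lambda\sqrt{T_k}.
\]
By (1), $(\hb-\beta^0)_{S^c}=0$ and $(\hb-\beta^0)_S=\Sigma_{1,1}^{-1}(X'h)_S/n$. The definition of $\xi$ now gives, on $\mathcal B$ and for all $j$,
\[
\|(\hb-\beta^0)^j\|_\infty\le\frac32\,\omega\xi\,\frac{\sqrt{T_j}\,\sigma_\epsilon\lambda}{n}\le\frac34\,D\,\frac{\sqrt{T_j}\,\sigma\lambda}{n}.
\]

(3) For $j\in S$, the last bound is at most $\frac34\|\beta^{0j}\|_\infty$, so $\hb^j\ne0$. Together with (1), this gives $\widehat S=S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tune}]
Let $x:=\log(2q/\alpha)\le n/16$, and let $P_j$ be the orthogonal projection onto a $T_j$-dimensional subspace containing the columns of $X^j$. Then $\nm{(X'\epsilon)^j}\le\sqrt{n\zeta}\,\nm{P_j\epsilon}$. By \eqref{lm}, outside an event of probability at most $(q+1)\exp(-x)\le\alpha$, we have $\nm\epsilon^2>n/2$ and $\nm{P_j\epsilon}<\sqrt{T_j}+\sqrt{2x}$ for all $j$. In that case $V<\sqrt{2\zeta n}\,\big(1+\sqrt{2x/T_{\min}}\big)\le\lambda_0$.
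\end{proof}

\subsection*{Proofs for Section III}

\begin{proof}[Proof of Theorem \ref{alg}]
After rescaling, $\|X\|\le1$. Let $\psi_\ell:=\nm{r_\ell}$. By \eqref{iter}, $\beta(\ell+1)$ minimizes the $1$-strongly convex function
\[
G_\ell(\beta):=r_\ell'(Y-X\beta)+\tfrac12\nm{\beta-\beta(\ell)}^2+\psi_\ell\sum_{j=1}^q\lambda_j\nm{\beta^j}.
\]
For $y=Y-X\beta$ we have $r_\ell'y\le\psi_\ell\nm y\le r_\ell'y+\frac12\nm{y-r_\ell}^2$ and $\nm{y-r_\ell}\le\nm{\beta-\beta(\ell)}$. Therefore
\[
\psi_\ell F(\beta)\le G_\ell(\beta)\le\psi_\ell F(\beta)+\tfrac12\nm{\beta-\beta(\ell)}^2 .
\]
Let $\beta^*$ be any minimizer of the coercive function $F$. Strong convexity gives $G_\ell(\beta(\ell+1))+\frac12\nm{\beta^*-\beta(\ell+1)}^2\le G_\ell(\beta^*)$, and so
\[
0\le2\psi_\ell\big(F(\beta(\ell+1))-F(\beta^*)\big)\le\nm{\beta^*-\beta(\ell)}^2-\nm{\beta^*-\beta(\ell+1)}^2 .
\]
Thus the distance to each minimizer is nonincreasing. Summing over $\ell$ and using $\inf_\ell\psi_\ell>0$ shows that $F(\beta(\ell))\to\min F$. The bounded sequence $\beta(\ell)$ therefore has a cluster point that minimizes $F$. Its distance to this point is nonincreasing, so the whole sequence converges to it.
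\end{proof}

\end{document}
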